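\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dL}{\textsf{dL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\dia}[1]{\langle #1\rangle\,}
\newcommand{\rdia}[1]{\langle #1\rangle^{-}\,}
\newcommand{\ax}[1]{\textup{\textsf{#1}}}

\title{A Short Completeness Proof for\\ Differential Equation Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Platzer and Tan showed that differential dynamic logic proves every semianalytic
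invariance question about a differential equation equivalent to a question of
arithmetic. This article gives a short proof of their theorem, with arbitrary
semianalytic evolution domains and for all of their term languages, including
Noetherian functions. The earlier proof starts from a global theory of equational
invariants built with differential ghosts. The present proof stays local until its
last step. For a short time, a countdown serves as an integrating factor, so no
ghosts are needed once the equation has a clock. One statement, closed under all
Boolean connectives, then determines the immediate future of every semianalytic
formula without normal forms. Real induction finishes the proof. The companion
theorem on analytic invariants follows from the same estimate.
\end{abstract}

\section{Introduction}

A differential equation prescribes only what happens next, whereas an invariant
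makes a claim about all future times. For polynomial equations and semialgebraic
sets, finitely many derivatives bridge this gap~\cite{LZZ}. Platzer and
Tan~\cite{PT18,PT20} showed that the whole argument can be carried out inside
differential dynamic logic (\dL), and for a much larger class of functions. Their
main theorem derives the equivalence
\begin{equation}\tag{\ax{SAI\&}}
\begin{aligned}
\forall x\,\bigl(P\to[x'=f(x)\,\&\,Q]P\bigr)\ \leftrightarrow\ {}
 &\forall x\,\bigl(P\land Q\land Q^+\to P^+\bigr)\\
 {}\land{}&\forall x\,\bigl(\lnot P\land Q\land Q^-\to(\lnot P)^-\bigr)
\end{aligned}
\end{equation}
from a fixed list of axioms. The left side says that $P$ is invariant under the
ordinary differential equation (ODE) $x'=f(x)$ within the domain $Q$. The right side
is pure arithmetic: $A^+$ and $A^-$ are computable formulas that read off, from Lie
derivatives, whether $A$ holds just after and just before the present moment.

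The derivation in~\cite{PT20} first develops a global theory. It proves Darboux
inequalities with \emph{differential ghosts}, which are auxiliary variables solving
new differential equations, and passes through a vectorial Darboux rule to a rule for
all equational invariants. It then analyzes local progress for weak and for strict
inequalities, lifts the result to disjunctive normal forms, and works out how these
behave under negation. Reflection axioms and a derived induction rule lead to
\ax{SAI\&}.

This article proves the same theorem from the axioms, using none of those
intermediate results. Three observations shorten the proof.
\begin{enumerate}
\item \emph{The global theory can be skipped.} Its role is to show that a term whose
derivatives vanish stays zero, and this is needed only for a short time. The ghosts
supply an exponential integrating factor. For a short time the countdown $c-t$ does
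the same job, and it is already a term (Lemma~\ref{lem:signs}).
\item \emph{Normal forms can be skipped.} The statement ``for a while, $A$ has the
truth value that $A^+$ has now'' passes through every Boolean connective, including
negation. It gives both directions of local progress completeness at once
(Lemma~\ref{lem:freeze} and Theorem~\ref{thm:LP}).
\item \emph{No reflection axioms or induction rules have to be derived.} With the
endpoint held in a parameter, the time reversal axiom applies directly to the premise
of the real induction axiom (Theorem~\ref{thm:main}).
\end{enumerate}
The proof also gives slightly more than was known: for an ODE with a clock,
\ax{SAI\&} derives without the differential ghost axiom.

Sections~\ref{sec:background} and~\ref{sec:axioms} set up the calculus, and
Section~\ref{sec:semi} proves the main theorem. Sections~\ref{sec:analytic}
and~\ref{sec:noether} recover the completeness results of~\cite{PT20} for analytic
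invariants and for Noetherian functions.

\section{Background: Differential Dynamic Logic}\label{sec:background}

The setting is that of~\cite{PT20}. Only the continuous part of \dL{} is needed.

\subsection{Syntax and Semantics}

\emph{Terms} are built from variables and rational constants by $+$, $\cdot$, and
finitely many function symbols with fixed real interpretations. A \emph{semianalytic
formula} is a Boolean combination of atoms $e\sim0$, where $e$ is a term and
${\sim}\in\{=,\ge,>\}$. The letters $A,B,P,Q,R,S$ denote such formulas. General
formulas $\phi,\psi$ may also contain quantifiers and modalities.

Fix an ODE $x'=f(x)$, where $x=(x_1,\dots,x_n)$ and the $f_i$ are terms. All other
variables are parameters, which do not change along solutions. Abbreviate
\[
[R]\phi\equiv[x'=f(x)\,\&\,R]\phi,\qquad \dia{R}\phi\equiv\lnot[R]\lnot\phi .
\]
The first formula is true in a state if $\phi$ holds at the end of every solution
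from that state, of any duration $T\ge0$, that satisfies $R$ throughout $[0,T]$. The
second asks for one such solution. A formula is \emph{constant} if no variable of $x$
is free in it. The formula $A(y)$ is $A$ with $y$ substituted for $x$. The equation
$x=y$ is read componentwise, and $x\ne y$ is its negation.

\subsection{Extended Term Conditions}

The term language is assumed to satisfy the three conditions of~\cite{PT20}. The
first two are:
\begin{itemize}
\item[(S)] Every function symbol denotes a $C^\infty$ function $\R^k\to\R$.
\item[(P)] The partial derivatives of these functions are given by terms.
\end{itemize}
Each term $e$ then has a \emph{Lie derivative} $\Lie e$. This is the term computed by
the sum, product and chain rules from $\Lie x_i=f_i$, with derivative $0$ for
constants and parameters. Write $e_i=\Lie^i e$. The third condition is:
\begin{itemize}
\item[(R)] For every ODE and term $e$, one can compute a \emph{rank} $N\ge1$, terms
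$g_0,\dots,g_{N-1}$, and a proof of
\begin{equation}\label{eq:rank}
e_N=\sum_{i<N}g_ie_i .
\end{equation}
\end{itemize}
The identities~\eqref{eq:rank} are treated as given arithmetic facts. For polynomials
and Noetherian functions they are ring identities (Section~\ref{sec:noether}).

\subsection{Axiomatization}

The calculus contains classical first-order logic with equality. It contains
\emph{real arithmetic}, meaning all substitution instances of first-order truths
about the ordered field $\R$. It has the rule \ax{G}, which infers $[R]\phi$ from a
proof of $\phi$, and the following sound base axioms~\cite{Pl17,PT20}:
\[
\begin{array}{lll}
\ax{K}  & [R](\phi\to\psi)\to([R]\phi\to[R]\psi)\\[2pt]
\ax{V}  & C\to[R]C & (C\text{ constant})\\[2pt]
\ax{B}' & \dia{R}\exists v\,\phi\leftrightarrow\exists v\,\dia{R}\phi
        & (v\text{ not in }x,f,R)\\[2pt]
\ax{DW} & [R]R\\[2pt]
\ax{DX} & [R]A\leftrightarrow(R\to A\land[R]A)\\[2pt]
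\ax{DMP}& [R](R\to S)\to([S]\phi\to[R]\phi)\\[2pt]
\ax{DI} & [R]\,\Lie u\ge0\to(u\ge0\to[R]\,u\ge0)\\[2pt]
\ax{DG} & [R]A\leftrightarrow\exists v\,[x'=f(x),v'=av+b\,\&\,R]A
        & (v\text{ not in }x,f,a,b,R,A)
\end{array}
\]
The ghost axiom \ax{DG} is also available with $\forall v$ in place of $\exists v$.
In~\cite{Pl17,PT20}, \ax{DI} is written with a differential $(u)'$, which the
differential axioms rewrite to $\Lie u$ under the modality. This rewriting is left
implicit.

Derivations are written in prose, but they take place \emph{inside the calculus}. For
example, ``let $y=x$'' eliminates the quantifier of the provable formula
$\exists y\,(y=x)$ with fresh $y$. Routine modal steps are collected in one lemma.

\begin{lemma}[Monotonicity]\label{lem:mon}
Let $C$ be constant. Then $\dia{R}C\to C$ is provable. If $C\land R\to S$ and
$C\land R\land\phi\to\psi$ are provable, then so is
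$C\land\dia{R}\phi\to\dia{S}\psi$, or equivalently
$C\land[S]\lnot\psi\to[R]\lnot\phi$.
\end{lemma}
\begin{proof}
The first claim is \ax{V} for $\lnot C$. For the second, assume $C$ and
$[S]\lnot\psi$. Axioms \ax{V} and \ax{DW} give $[R]C$ and $[R]R$, so \ax{G} and
\ax{K} give $[R](R\to S)$ and $[R](\lnot\psi\to\lnot\phi)$. Now \ax{DMP} gives
$[R]\lnot\psi$, and \ax{K} gives $[R]\lnot\phi$.
\end{proof}

\section{Extended Axiomatization}\label{sec:axioms}

Let $y$ and $z$ be tuples of variables that do not occur in the ODE. Define
\[
\W(A)\equiv\dia{A}x\ne y,\qquad
\nx A\equiv\W(A\lor x=y),\qquad
\rdia{R}\phi\equiv\dia{z'=-f(z)\,\&\,R}\phi .
\]
In a state with $x=y$, read $\W(A)$ as ``$A$ holds for a while, starting now''. The
\emph{local progress} formula $\nx A$ of~\cite{PT20} exempts the starting point. The
third modality runs the \emph{reversed ODE} on $z$, for which $x$ and $y$ are
parameters.

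\subsection{Existence, Uniqueness, and Real Induction}

Platzer and Tan add four axioms. Only the directions shown are used here.
\[
\begin{array}{lll}
\ax{Uniq}& \dia{R}A\land\dia{S}A\to\dia{R\land S}A\\[2pt]
\ax{Cont}& x=y\land u>0\to\W(u>0) & (y\text{ not in }u)\\[2pt]
\ax{Dadj}& \dia{R}x=z\ \leftrightarrow\ \rdia{R(z)}z=x & (z\text{ not in }R)\\[2pt]
\ax{RI\&}& \forall y\,[Q\land(P\lor x=y)]\bigl(x=y\to P\land(\nx Q\to\nx P)\bigr)\to[Q]P
         & (y\text{ not in }P,Q)
\end{array}
\]
Axioms \ax{Cont} and \ax{RI\&} are admitted only for ODEs in which $f$ has no zero.
The usual guarantee is a \emph{clock}, by which this article means a term $t$ with
$\Lie t=1$, such as $x_1$ when $x_1'=1$. If $t$ is a clock, then $-t(z)$ is a clock
for the reversed ODE.

The four axioms are sound because solutions exist locally and are
unique~\cite[\S10]{Walter}. For \ax{Uniq}, take the shorter of the two solutions. For
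\ax{Cont}, use continuity and $f\ne0$. For \ax{Dadj}, reverse time. For \ax{RI\&},
suppose that a solution on $[0,T]$ within $Q$ violates $P$. Let $\tau$ be the infimum
of the violating times, and let $y$ be the value of $x$ at $\tau$. The premise gives
$P$ at $\tau$, so $\tau<T$ and $\nx Q$ holds at $\tau$. The premise then gives
$\nx P$ at $\tau$, contradicting the choice of $\tau$.

\subsection{Reasoning for a While}

The local part of the proof uses the ODE axioms only through four rules.

\begin{lemma}[Rules for $\W$]\label{lem:W}
Under the assumption $x=y$, the following derive without \ax{DG}. The terms and
formulas may mention $y$.
\begin{itemize}
\item[\textup{(W1)}] $C\land\W(A_1)\land\dots\land\W(A_k)\to\W(B)$, if $k\ge1$, $C$
is constant, and $C\land A_1\land\dots\land A_k\to B$ is provable.
\item[\textup{(W2)}] $u>0\to\W(u>0)$.
\item[\textup{(W3)}] $u\ge0\land\W(\Lie u\ge0)\to\W(u\ge0)$.
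\item[\textup{(W4)}] $\lnot\W(x=y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(W1) is \ax{Uniq} followed by monotonicity. For (W2), let $\tilde y=y$ be a fresh
copy, apply \ax{Cont} to $u$ with $\tilde y$ in place of $y$, and use (W1) with the
constant formula $\tilde y=y$. For (W3), \ax{DW} and \ax{DI} give
$[\Lie u\ge0]\,u\ge0$, so the contrapositive of \ax{DMP} turns $\W(\Lie u\ge0)$ into
$\W(u\ge0)$. (W4) is \ax{DW}.
\end{proof}

\section{Semianalytic Invariants}\label{sec:semi}

The arithmetic side of \ax{SAI\&} replaces each term by the list of its derivatives,
ordered lexicographically.

\begin{definition}[Progress formulas]\label{def:progress}
For a term $e$ of rank $N$, let $\bar e=(e_0,\dots,e_{N-1})$ and put
\[
\bar e=0\ \equiv\ \bigwedge_{i<N}e_i=0,\qquad
\bar e>0\ \equiv\ \bigvee_{k<N}\Bigl(e_k>0\land\bigwedge_{i<k}e_i=0\Bigr),\qquad
\bar e\ge0\ \equiv\ \bar e>0\lor\bar e=0 .
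\]
The formula $A^+$ arises from $A$ by replacing every atom $e\sim0$ with
$\bar e\sim0$. The formula $A^-$ is defined in the same way for the ODE $x'=-f(x)$.
\end{definition}

By definition, both operations commute with all Boolean connectives.

\subsection{Local Progress}\label{sec:local}

Throughout this subsection the ODE has a clock $t$, and $y$ is fresh.

\subsubsection{Atomic Formulas}

Condition (R) enters the proof through a single inequality. Put
$s=\sum_{i<N}e_i^2$ and $g=2+\sum_{i<N}g_i^2$. Then
\begin{equation}\label{eq:growth}
\Lie s=\sum_{i<N}2e_ie_{i+1}\le\sum_{i<N}(e_i^2+e_{i+1}^2)\le 2s+e_N^2\le gs ,
\end{equation}
where the last step is the Cauchy--Schwarz inequality applied to~\eqref{eq:rank}.
Since $N$ is fixed, real arithmetic proves~\eqref{eq:growth} from~\eqref{eq:rank}.

To conclude from~\eqref{eq:growth} that $s$ stays zero, one normally multiplies by
$\exp(-\int g)$. That factor need not be a term, which is why ghosts are used
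in~\cite{PT20}. But any positive factor whose relative rate of decay is at least $g$
will do. The countdown $w=c-t$ decays at relative rate $1/w$, which is as large as
desired if the deadline $c$ is close.

\begin{example}[Countdown]
Along $v'=v,\ t'=1$, the derivative of $v^2$ is $2v^2$, so \ax{DI} does not directly
prove that $v^2\le0$ persists. The derivative of $v^2(c-t)$ is $v^2(2(c-t)-1)$, which
is nonpositive during the last half unit of time before the deadline.
\end{example}

\begin{lemma}[Local signs]\label{lem:signs}
Under the assumption $x=y$, the following derive without \ax{DG}:
\[
\textup{(a)}\quad \bar e=0\to\W(e=0),\qquad\qquad
\textup{(b)}\quad \bar e>0\to\W(x\ne y\to e>0).
\]
\end{lemma}
\begin{proof}
(a) By real arithmetic there is a $c$ with $c-t>0$ and $g\cdot(c-t)<1$. Take $c$ to
be a fresh variable and put $w=c-t$, so that $\Lie w=-1$. By (W2), $\W(w>0)$ and
$\W(gw<1)$. By~\eqref{eq:growth}, the inequalities $w>0$ and $gw<1$ imply
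\[
\Lie(sw)=w\,\Lie s-s\le(gw-1)s\le0 .
\]
Hence $\W(\Lie(sw)\le0)$ by (W1). Since $\bar e=0$ gives $sw=0$ initially, (W3)
yields $\W(sw\le0)$. Finally, $w>0$ and $sw\le0$ imply $e=0$, so (W1) yields
$\W(e=0)$.

(b) Split into cases on the index $k$ with $e_0=\dots=e_{k-1}=0$ and $e_k>0$. Put
$d=\sum_i(x_i-y_i)^2$. Since $x=y$, both $d$ and $\Lie d=2\sum_i(x_i-y_i)f_i$ are
zero initially. The claim is that
\[
\W(e_{k-m}\ge d^{\,m+1})\qquad\text{for }m=0,\dots,k .
\]
For $m=0$, apply (W2) to $e_k-d>0$ and weaken by (W1). For $m\ge1$, the previous case
is $\W(e_{k-m+1}\ge d^{\,m})$, and (W2) gives $\W((m+1)\Lie d<1)$. These two
inequalities imply
\[
\Lie(e_{k-m}-d^{\,m+1})=e_{k-m+1}-(m+1)d^{\,m}\Lie d
 \ge d^{\,m}\bigl(1-(m+1)\Lie d\bigr)\ge0 .
\]
As $e_{k-m}-d^{\,m+1}$ is zero initially, (W1) and (W3) give the claim for $m$. The
case $m=k$ is $\W(e\ge d^{\,k+1})$. This proves (b) by (W1), because $x\ne y$ implies
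$d>0$.
\end{proof}

\subsubsection{Semianalytic Formulas}

The next statement is an equivalence under $\W$, so it treats a formula and its
negation alike. Note that $A^+(y)$ is constant.

\begin{lemma}[Local truth values]\label{lem:freeze}
For every semianalytic $A$, the following derives without \ax{DG}:
\[
x=y\to\W\bigl(x\ne y\to(A\leftrightarrow A^+(y))\bigr).
\]
\end{lemma}
\begin{proof}
By (W1), the formulas $A$ with this property are closed under Boolean connectives. So
let $A$ be an atom $e\sim0$. Real arithmetic proves that exactly one of the constant
formulas $\bar e(y)=0$, $\bar e(y)>0$, $-\bar e(y)>0$ holds. Lemma~\ref{lem:signs},
applied to $-e$ in the third case, shows that for a while $x\ne y$ implies $e=0$,
$e>0$, $-e>0$, respectively. In each case $e\sim0$ then has the same truth value as
$\bar e(y)\sim0$, and (W1) finishes the proof.
\end{proof}

\begin{theorem}[Local progress completeness]\label{thm:LP}
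For every semianalytic $A$, the following derives from \ax{Cont}, \ax{Uniq} and the
base axioms other than \ax{DG}:
\begin{equation}\tag{\ax{LP}}
x=y\to(\nx A\leftrightarrow A^+).
\end{equation}
\end{theorem}
\begin{proof}
Assume $x=y$, and apply (W1) to Lemma~\ref{lem:freeze}. If $A^+(y)$ holds, the result
is $\W(A\lor x=y)$. If $A^+(y)$ fails and $\W(A\lor x=y)$ holds, the result is
$\W(x=y)$, contradicting (W4).
\end{proof}

By \ax{LP} and monotonicity, provably equivalent formulas have provably equivalent
progress formulas, whichever ranks are chosen. On disjunctive normal forms,
Definition~\ref{def:progress} agrees with the definition in~\cite{PT20} up to the
spelling of the lexicographic order. Hence $A^+$ and $A^-$ are provably equivalent to
the formulas $\dot A^{(*)}$ and $\dot A^{-(*)}$ used there.

\begin{corollary}[Reachability]\label{cor:reach}
The formula $Q\land Q^+\land A^+\to\dia{Q}A$ derives without \ax{DG}.
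\end{corollary}
\begin{proof}
Let $y=x$. Then $Q(y)$ holds, and \ax{LP} gives $\dia{(Q\land A)\lor x=y}x\ne y$.
This domain implies $Q$ given the constant formula $Q(y)$, and it implies $A$ given
$x\ne y$. Apply monotonicity.
\end{proof}

\subsection{Completeness for Semianalytic Invariants}

\begin{theorem}[Semianalytic invariant completeness]\label{thm:main}
For every ODE and all semianalytic $P,Q$, the equivalence \ax{SAI\&} derives from
\ax{Uniq}, \ax{Cont}, \ax{Dadj}, \ax{RI\&} and the base axioms. If the ODE has a
clock, \ax{DG} is not used. Otherwise it is used only to add one.
\end{theorem}
\begin{proof}
If there is no clock, add $t'=1$ for a fresh variable $t$. By the $\forall$ form of
\ax{DG}, this replaces the left side of \ax{SAI\&} with an equivalent formula. The
progress formulas do not change and do not mention $t$. So assume a clock. Then
Section~\ref{sec:local} applies both to the ODE and to the reversed ODE. Call the two
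conjuncts on the right side of \ax{SAI\&} $\Phi^+$ and $\Phi^-$.

\smallskip\noindent``$\to$''\quad
Assume $\forall x\,(P\to[Q]P)$. If $\Phi^+$ fails, some $x$ satisfies
$P\land Q\land Q^+\land(\lnot P)^+$. Corollary~\ref{cor:reach} gives
$\dia{Q}\lnot P$, contradicting the assumption.

If $\Phi^-$ fails, some $z$ satisfies $\lnot P(z)\land Q(z)\land Q^-(z)\land P^-(z)$.
Corollary~\ref{cor:reach} for the reversed ODE gives $\rdia{Q(z)}P(z)$. Rewrite
$P(z)$ as $\exists x\,(z=x\land P(x))$. By $\ax{B}'$ there is an $x$ with
\[
\rdia{Q(z)}\bigl(z=x\land P(x)\bigr).
\]
The formula $P(x)$ is constant for the reversed ODE, so it holds by
Lemma~\ref{lem:mon}. Axiom \ax{Dadj} gives $\dia{Q}x=z$. Since $\lnot P(z)$ is
constant for the forward ODE, monotonicity gives $\dia{Q}\lnot P$, which is the same
contradiction.

\smallskip\noindent``$\leftarrow$''\quad
Assume $\Phi^+$, $\Phi^-$ and $P$. Take $y$ fresh and put $R\equiv Q\land(P\lor x=y)$.
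By \ax{RI\&}, it suffices to prove
\[
[R]\bigl(x=y\to P\land(\nx Q\to\nx P)\bigr).
\]
By \ax{LP}, the formula $\Phi^+\land R\land x=y\land P\to(\nx Q\to\nx P)$ is
provable. Since $\Phi^+$ is constant, monotonicity reduces the goal to
$[R](x=y\to P)$.

Suppose instead that $\dia{R}(x=y\land\lnot P)$. The domain and postcondition
together imply the constant formula $Q(y)\land\lnot P(y)$, which therefore holds by
Lemma~\ref{lem:mon}. As $P$ holds, $x\ne y$. Let $z=y$. Then $\dia{R}x=z$, and $z$
does not occur in $R$, so \ax{Dadj} gives $\rdia{R(z)}z=x$. The formula $x\ne y$ is
constant for the reversed ODE, so monotonicity gives
\[
\rdia{(Q(z)\land P(z))\lor z=y}z\ne y .
\]
This is local progress into $Q\land P$ for the reversed ODE. Since $z=y$, \ax{LP}
yields $Q^-(y)\land P^-(y)$. Together with $Q(y)\land\lnot P(y)$, this contradicts
$\Phi^-$.
\end{proof}

Deleting $Q$ throughout gives the axiom \ax{SAI} of~\cite{PT20} from their axiom
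\ax{RI}, which is \ax{RI\&} without domains. All derivations are computable from
$f,P,Q$. Thus proving or refuting an invariant reduces, within the calculus, to
proving or refuting an equivalent arithmetic formula. For polynomial terms, real
arithmetic decides that formula.

\section{Analytic Invariants}\label{sec:analytic}

The other completeness theorem of~\cite{PT20} concerns \emph{analytic} formulas,
which are conjunctions and disjunctions of equations. Sums of squares and products
reduce these to a single equation $e=0$. Here the base axioms already suffice for
proving invariance. To see this, repeat the proof of Lemma~\ref{lem:signs}(a) with
ghosts in place of the countdown.

\begin{lemma}[Global vanishing]\label{lem:ghost}
For every ODE, $\bar e=0\to[Q]\,e=0$ derives from the base axioms.
\end{lemma}
\begin{proof}
Use \ax{DG} to add $w'=-gw$ and $v'=gv$, with initial values $w=v=1$. Then
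$\Lie(vw)=0$, and $\Lie(sw^2)=(\Lie s-2gs)w^2\le0$ by~\eqref{eq:growth}. So \ax{DI}
proves the postconditions $vw\ge1$ and $sw^2\le0$. Together they imply $s=0$, and
hence $e=0$.
\end{proof}

\begin{theorem}[Analytic completeness]\label{thm:analytic}
For every ODE and semianalytic $Q$, the following derives from \ax{Cont}, \ax{Uniq}
and the base axioms:
\begin{equation}\tag{\ax{DRI\&}}
[Q]\,e=0\ \leftrightarrow\ \bigl(Q\to e=0\land(Q^+\to\bar e=0)\bigr).
\end{equation}
If $Q$ is built from strict inequalities by $\land$ and $\lor$, this simplifies to
$[Q]\,e=0\leftrightarrow(Q\to\bar e=0)$, whose direction ``$\leftarrow$'' needs only
the base axioms.
\end{theorem}
\begin{proof}
Add a clock by \ax{DG} if necessary. If $Q$ fails initially, both sides hold, the
left one by \ax{DX}. So assume $Q$.

Suppose $[Q]\,e=0$. Then $e=0$ by \ax{DX}, and $Q^+\to\bar e=0$ by
Corollary~\ref{cor:reach} for $A\equiv\lnot(e=0)$. Conversely, suppose $e=0$ and
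$Q^+\to\bar e=0$. If $Q^+$ holds, Lemma~\ref{lem:ghost} applies. If not, let $y=x$.
Then \ax{LP} gives $[Q\lor x=y]\,x=y$, and monotonicity with the constant formula
$e(y)=0$ gives $[Q]\,e=0$.

For the last claim, $u>0$ implies $\bar u>0$ for every term $u$, so $Q$ implies
$Q^+$. Also $\bar e=0$ implies $e=0$. The direction ``$\leftarrow$'' is \ax{DX} and
Lemma~\ref{lem:ghost}.
\end{proof}

\begin{remark}[Local progress without a clock]
In~\cite{PT20}, \ax{LP} is allowed for any ODE in which $f$ has no zero. That case is
covered too, using \ax{DG}. Apart from making \ax{Cont} admissible, the clock was
needed for \ax{LP} only in Lemma~\ref{lem:signs}(a). Without it, $\bar e=0$ gives
$[1>0]\,e=0$ by Lemma~\ref{lem:ghost}, and (W2) gives $\W(1>0)$, so \ax{DMP} gives
$\W(e=0)$.
\end{remark}

\section{Noetherian Functions}\label{sec:noether}

Real analytic functions $h_1,\dots,h_r:\R^k\to\R$ form a \emph{Noetherian chain} if
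there are polynomials $q_{ij}$ with
\[
\partial_ih_j(a)=q_{ij}\bigl(a,h_1(a),\dots,h_r(a)\bigr)\qquad\text{for all }a\in\R^k .
\]
Examples are $\exp,\sin,\cos$, and the empty chain, which gives polynomial terms. So
that the $q_{ij}$ can be written down, their coefficients are taken to be rational.
This loses nothing, since any other coefficient can be added to the chain as a
constant function.

\begin{theorem}[Noetherian term languages]\label{thm:noether}
If the function symbols denote a Noetherian chain, then \textup{(S)}, \textup{(P)}
and \textup{(R)} hold. Hence Theorems~\ref{thm:LP}, \ref{thm:main}
and~\ref{thm:analytic} apply.
\end{theorem}
\begin{proof}
Conditions (S) and (P) hold by definition. For (R), view terms as polynomials over
$\Q$ whose indeterminates are the variables and the function applications. Then
$\Lie$ is a derivation. Given $e$ and $f$, let $X$ be the finite set that contains
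their variables and, for each of their subterms of the form $h_l(a)$, all of
$h_1(a),\dots,h_r(a)$. Every subterm $b$ of $e$ or $f$ lies in $\Q[X]$. So does
$\Lie b$, by induction on $b$, using $\Lie x_i=f_i$ and
\[
\Lie\,h_j(a)=\sum_i q_{ij}\bigl(a,h_1(a),\dots,h_r(a)\bigr)\,\Lie a_i .
\]
The same two formulas now show that $\Lie$ maps all of $X$, and hence $\Q[X]$, into
$\Q[X]$. Thus every $e_i$ lies in $\Q[X]$. By Hilbert's basis theorem, the chain of
ideals $(e_0)\subseteq(e_0,e_1)\subseteq\cdots$ stabilizes, which
gives~\eqref{eq:rank}. Ideal membership tests find $N$ and the
$g_i$~\cite[Ch.~2]{CLO}. The result is an instance of a polynomial identity, so real
arithmetic proves it.
\end{proof}

\section{Related Work}

\paragraph{Invariance Criteria.}
The test by the first nonzero Lie derivative, forwards and backwards in time, is due
to Liu, Zhan and Zhao~\cite{LZZ}. The characterization of algebraic invariants
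through~\eqref{eq:rank} is due to Ghorbal and Platzer~\cite{GP}. Ghorbal and
Sogokon~\cite{GS} give short proofs of the invariance criterion by real induction.
That the immediate future of a semialgebraic set respects Boolean operations is known
semantically from this line of work. These arguments reason about the analytic
solutions of polynomial ODEs, and they do not produce derivations from axioms.

\paragraph{Axiomatic Completeness.}
The axioms and the completeness theorems are Platzer and Tan's~\cite{PT18,PT20}.
Several ingredients above are theirs as well: the reduction of invariance to local
progress, the step (W3), the sum of squares behind~\eqref{eq:growth}, the comparison
with a power of $|x-y|^2$ for strict inequalities, and the pairing of two ghosts as
in Lemma~\ref{lem:ghost}. Theorem~\ref{thm:noether} condenses their argument. This
article contributes the countdown, which removes ghosts and equational invariants from
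the proof of the main theorem, the induction statement of Lemma~\ref{lem:freeze}, and
the direct derivation of Theorem~\ref{thm:main}. Panja and Platzer~\cite{PP} recently
gave another complete axiom for semialgebraic invariants, based on local egress and
aimed at cheaper arithmetic. Their derivation takes \ax{LP} from~\cite{PT18,PT20}, so
Section~\ref{sec:local} shortens its foundations too.

\paragraph{Integrating Factors and Ghosts.}
Lemma~\ref{lem:signs}(a) is a local case of Gr\"onwall's inequality~\cite{Gronwall}.
Avoiding the exponential by working on a short interval is a classical device in
analysis; see~\cite[Ch.~5, Exercise~26]{Rudin}. The usual argument takes a supremum
over the interval, whereas the countdown needs only one use of \ax{DI}. Ghosts are
known to add deductive power to differential invariants and cuts~\cite{Pl12}. This is
consistent with Theorem~\ref{thm:main}, which also uses the four extended axioms.

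\section{Conclusion}

Completeness for semianalytic invariants rests on two short computations with Lie
derivatives, one Boolean induction, and one application of real induction.
Table~\ref{tab:compare} lists what takes the place of each part of the earlier proof.
Given a clock, the extended axioms make ghosts unnecessary for this theorem. The
opposite question raised in~\cite{PT20}, how far ghosts reach without the extended
axioms, is not addressed here.

\begin{table}[ht]
\centering
\caption{The two derivations of \ax{SAI\&}.}\label{tab:compare}
\smallskip
\begin{tabular}{@{}p{0.52\textwidth}p{0.42\textwidth}@{}}
\toprule
In~\cite{PT20} & In this article\\
\midrule
Ghosts, Darboux inequalities, vectorial Darboux rule, differential radical rule
 & Inequality~\eqref{eq:growth} and the countdown, Lemma~\ref{lem:signs}(a)\\[3pt]
Separate iterations for $\ge$ and $>$, higher derivatives of powers
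 & One induction, Lemma~\ref{lem:signs}(b)\\[3pt]
Normal forms, rearrangement and negation of progress formulas, duality
 & Boolean closure, Lemma~\ref{lem:freeze}\\[3pt]
Reflection axioms, derived induction and invariance rules
 & Direct use of \ax{Dadj} and \ax{RI\&}, Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
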